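# Rational curves on very general hypersurfaces: a short proof by descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riedl and Yang proved that a very general hypersurface $X\subset\mathbb P^n$ of degree $\frac{3n+1}{2}\le d\le 2n-3$ contains lines but no other rational curves. We give a short, self-contained proof. One degree estimate on $\mathbb P^1$ shows that a rational curve on $X$ other than a line lies on a rational scroll of smaller degree contained in $X$. A hyperplane section of the scroll is a rational curve of smaller degree, and the theorem follows by descent.

## 1. Introduction

We work over $\mathbb C$. "Very general" means outside a countable union of proper closed subsets.

**Theorem.** *Let $n\ge 3$ and $d\ge\frac{3n+1}{2}$, and let $X\subset\mathbb P^n$ be a very general hypersurface of degree $d$. Then every rational curve on $X$ is a line. If $d\le 2n-3$, then $X$ contains lines.*

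For $d\le 2n-3$ this is the main theorem of Riedl and Yang [RY]. (The displayed statement in their preprint says "general"; their abstract and proof show that very general is meant.)

### Earlier results and proofs

Clemens [C] showed that a very general hypersurface has no rational curves when $d\ge 2n-1$. Voisin [V] extended this to $d\ge 2n-2$ for $n\ge4$. Pacienza [P] showed that lines are the only rational curves when $d=2n-3$ and $n\ge6$.

The proof in [RY] has two parts.

1. Every rational curve lies in the union of the lines of $X$. This is quoted from Clemens and Ran [ClR]. Their proof analyses generic multiplication maps, proves that a certain distribution is integrable, and computes canonical bundles of varieties of osculating lines.
2. The union of the lines contains no other rational curve. For this, Riedl and Yang prove that no two lines of $X$ meet and that the Fano scheme of lines contains no rational curve. They use linear sections of hypersurfaces of higher dimension.

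Beheshti and Riedl [BR] extended part 2 to $d\ge n$, and Abe [A] improved the theorem of Clemens and Ran. Coskun and Riedl [CoR2] gave another proof of the theorem, valid for $d\ge 3n/2$, using their classification of 1-clustered families in Grassmannians. Bastianelli and Pacienza [BP] recently treated complete intersections, using both the integrable distribution and the technique of [RY].

### What is new

The contribution of this paper is the proof, which replaces both parts above.

* We attach a line to each point of a rational curve $f:\mathbb P^1\to X$ by choosing a most negative summand of $f^*\Omega_{\mathbb P^n}(1)$. This lifts the curve to the point–line flag variety. One estimate for the degree of the normal bundle of the lift shows that all these lines lie in $X$.
* The lines sweep out a scroll whose degree is smaller than that of the curve. Descent on the degree therefore replaces part 2.

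No distribution, osculation variety, geometry of the Fano scheme, or auxiliary hypersurface is needed. We use only textbook facts, chiefly the existence of schemes of morphisms, generic smoothness, and the splitting of vector bundles on $\mathbb P^1$. The proof occupies Sections 2–4. Section 5 is an optional supplement that recovers the bound $d\ge 3n/2$ of [CoR2].

Several ideas are borrowed, although no result of the papers cited is assumed. Lemma 1 is the deformation argument of Clemens, Ein and Voisin [C, E, V], carried out on the flag variety. Attaching a line to each point, and using the stabilizer of the flag to constrain the equation on that line, come from [V, ClR]. The scroll attached to a line bundle quotient of $f^*\Omega_{\mathbb P^n}(1)$ appears in [CoR1].

## 2. A deformation lemma

Let $S_j$ be the space of forms of degree $j$ in $x_0,\dots,x_n$. Given $f:\mathbb P^1\to\mathbb P^n$, put
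$$M_j=\ker\bigl(S_j\otimes\mathcal O_{\mathbb P^1}\to f^*\mathcal O(j)\bigr).$$
The fibre of this bundle at $t$ consists of the forms vanishing at $f(t)$. A subscript $t$ always denotes the fibre at $t$, not the stalk.

Let $\mathbb F$ be the variety of pairs $(p,\ell)$, where $\ell\subset\mathbb P^n$ is a line and $p\in\ell$. Let $\pi:\mathbb F\to\mathbb P^n$ be the projection. For a smooth hypersurface $X=\{F=0\}$, the variety $Y=\pi^{-1}(X)$ is smooth of dimension $2n-2$. The differential $\delta$ of its equation gives an exact sequence
$$0\to T_Y\to T_{\mathbb F}|_Y\xrightarrow{\ \delta\ }\pi^*\mathcal O(d)|_Y\to0 .$$

We regard $A\in\mathfrak{gl}_{n+1}$ as a linear vector field $\sum c_{ij}x_i\partial_j$. It induces a vector field $\xi_A$ on $\mathbb F$, and $\delta(\xi_A)=(AF)|_Y$.

**Lemma 1.** *Let $d\ge3$ and let $F\in S_d$ be very general. For every morphism $g:\mathbb P^1\to Y$, with $f=\pi\circ g$, there is a surjection of bundles*
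$$\varphi:M_d\to g^*T_Y$$
*such that $\varphi_t(AF)=\xi_A(g(t))$ whenever $AF$ vanishes at $f(t)$.*

*Proof.* The pairs $(F',g')$ with $F'\circ\pi\circ g'=0$ form a closed subset of $S_d\times\operatorname{Mor}(\mathbb P^1,\mathbb F)$. Write it as a countable union of smooth locally closed subvarieties. By generic smoothness, a very general $F$ is a regular value of the projection from each of them to $S_d$. So for every $G\in S_d$, the map $g$ has a first-order deformation on which $F-\varepsilon G$ vanishes. In other words, there is a section
$$v(G)\in H^0(g^*T_{\mathbb F})\quad\text{with}\quad \delta(v(G))=f^*G .$$

For $G=AF$, the section $g^*\xi_A$ has this property. Moreover, the map $A\mapsto AF$ is injective. Indeed, since $X$ is smooth, the partial derivatives of $F$ form a regular sequence of forms of degree $d-1\ge2$, so they have no linear syzygy. We may therefore choose $v$ to be linear in $G$ and to satisfy $v(AF)=g^*\xi_A$ for all $A$.

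If $G$ vanishes at $f(t)$, then $v(G)(t)\in\ker\delta$. Thus $\varphi_t(G)=v(G)(t)$ defines a map $M_d\to g^*T_Y$ satisfying the stated formula.

Finally, let $w\in T_{Y,g(t)}$. Since $\mathbb F$ is homogeneous, $w=\xi_A(g(t))$ for some $A$. As $\delta(w)=0$, the form $AF$ vanishes at $f(t)$, and $w=\varphi_t(AF)$. So $\varphi$ is surjective. ∎

## 3. The scroll of a rational curve

Let $X=\{F=0\}$ be as in the theorem; note that $d\ge n+2$. Let $f:\mathbb P^1\to X$ be a morphism with $e=\deg f^*\mathcal O(1)>0$. The bundle $M_1$ has rank $n$ and degree $-e$, and it is a subbundle of a trivial bundle. Hence
$$M_1=\mathcal O(-a_1)\oplus\dots\oplus\mathcal O(-a_n),\qquad a_1\ge\dots\ge a_n\ge0,\qquad \sum a_i=e .$$
Let $Q$ be the first summand and $K$ the sum of the others. Put
$$a=a_1,\qquad b=a_2+\dots+a_n,\qquad c=a_2 .$$
Then $a>0$, $\ b=e-a<e$, and $0\le c\le\min(a,b)$.

The space $K_t$ is spanned by $n-1$ independent linear forms vanishing at $f(t)$. It therefore cuts out a line $\ell_t$ through $f(t)$. The bundle
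$$E=(S_1\otimes\mathcal O)/K$$
has rank $2$ and degree $b$, and $E_t$ is the space of linear forms on $\ell_t$. Those that vanish at $f(t)$ form the subbundle $Q\cong M_1/K\subset E$.

**Proposition 2.** *Every line $\ell_t$ is contained in $X$.*

*Proof.* Lift $f$ to $g:\mathbb P^1\to Y$ by $g(t)=(f(t),\ell_t)$. Let $N$ be the cokernel of the nonzero map $dg:T_{\mathbb P^1}\to g^*T_Y$, modulo torsion. It is a vector bundle of rank $2n-3$.

**Step 1: an upper bound for $\deg N$.** Lines through $f(t)$ correspond to hyperplanes in $(M_1)_t$. So the relative tangent bundle of $Y\to X$ pulls back to $\mathcal Hom(K,Q)$, which has degree $b-(n-1)a$. Also $\deg f^*T_X=(n+1-d)(a+b)$. Adding these and subtracting $\deg T_{\mathbb P^1}=2$ gives
$$\deg N\le-(d-2)a-(d-n-2)b-2. \tag{1}$$

**Step 2: a lower bound for $\deg N$.** The ideal of a point is generated by linear forms, so multiplication and Lemma 1 give surjections
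$$(Q\oplus K)\otimes S_{d-1}\to M_d\to N .$$
Let $N'\subset N$ be the image of $K\otimes S_{d-1}$. Put $N''=N/N'$ and $k=\operatorname{rank}N''$. The sheaf $N''$, which may have torsion, is a quotient of $Q\otimes S_{d-1}$.

Thus $N'\otimes\mathcal O_{\mathbb P^1}(c)$ and $N''\otimes\mathcal O_{\mathbb P^1}(a)$ are globally generated, and so have nonnegative degree. This gives
$$\deg N\ge-ka-(2n-3-k)c. \tag{2}$$

The hypothesis $2d\ge3n+1$ says exactly that $2n-1-d\le d-n-2$. If $k\le d-2$, then using first $c\le a$ and then $0\le c\le b$, we obtain
$$\deg N\ \ge\ -(d-2)a-(2n-1-d)c\ \ge\ -(d-2)a-(d-n-2)b .$$
This contradicts (1). Hence
$$k\ge d-1. \tag{3}$$

**Step 3: the restriction of $F$ to $\ell_t$.** Fix $t$, and choose coordinates with
$$f(t)=[1:0:\dots:0],\qquad \ell_t=\{x_2=\dots=x_n=0\}.$$
The surjection $(M_d)_t\to N''_t$ kills $K_t\cdot S_{d-1}$. It therefore factors through
$$W=(M_d)_t/(K_t\cdot S_{d-1})=x_1\,\mathbb C[x_0,x_1]_{d-1}.$$
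We have $\dim W=d$ and $\dim N''_t\ge k\ge d-1$. So the kernel of $W\to N''_t$ has dimension at most one.

Let $P=F(x_0,x_1,0,\dots,0)$. The flows of the Euler field and of $x_1\partial_0$ both fix the flag $g(t)$. By Lemma 1, $\varphi_t$ kills $F$ and $x_1\partial_0F$. Hence $P$ and $x_1\partial_0P$ lie in the kernel of $W\to N''_t$, and they are linearly dependent.

If $P$ involved $x_0$, then $x_1\partial_0P$ would be nonzero and of smaller degree in $x_0$, so the two would be independent. Therefore $P$ is a scalar multiple of $x_1^d$.

This holds for every $t$. So the section $t\mapsto F|_{\ell_t}$ of $\operatorname{Sym}^dE$ lies in the subbundle $Q^{\otimes d}\cong\mathcal O(-ad)$. Since $a>0$, this section is zero. ∎

## 4. Proof of the theorem

**Every rational curve is a line.** Suppose not. Among the rational curves on $X$ other than lines, choose one, $C$, of least degree $e$. Apply Section 3 to its normalization $f:\mathbb P^1\to C$.

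The union $\Sigma=\bigcup_t\ell_t$ is the image of a $\mathbb P^1$-bundle over $\mathbb P^1$, so it is closed and irreducible. It contains both $C$ and a line, so it is a surface. By Proposition 2, $\Sigma\subset X$.

Containing a given line imposes two conditions on a hyperplane. A general hyperplane $H=\{h=0\}$ therefore contains none of the lines $\ell_t$. Then $h$ is a nowhere vanishing section of $E$, and the surjection
$$S_1\otimes\mathcal O\to E/h\mathcal O\cong\mathcal O(b)$$
defines the morphism $t\mapsto\ell_t\cap H$ from $\mathbb P^1$ onto $\Sigma\cap H$. Thus $\Sigma\cap H$ is a rational curve on $X$ of degree at most $b<e$. By the choice of $C$, it is a line. Since $H$ is general, $\Sigma$ has degree one, so it is a plane.

But a general $X$ contains no plane. Planes form a family of dimension $3(n-2)<2d$, and each imposes $\binom{d+2}{2}>2d$ conditions on $F$. This is a contradiction.

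**Lines exist when $d\le 2n-3$.** This is classical [BV]; we include the argument. Let $I\subset S_d$ be the space of forms vanishing on the line $\{x_2=\dots=x_n=0\}$. Put
$$F_0=\sum_{i=2}^n x_iP_i\in I,\qquad P_i=x_0^{\,d-1-j_i}x_1^{\,j_i},\qquad j_i=\min(2i-4,\ d-1).$$
Since $2n-4\ge d-1$, the forms $x_0\partial_iF_0=x_0P_i$ and $x_1\partial_iF_0=x_1P_i$, for $2\le i\le n$, include every monomial of degree $d$ in $x_0,x_1$. Hence $I+\mathfrak{gl}_{n+1}F_0=S_d$.

The action map $GL_{n+1}\times I\to S_d$ thus has surjective differential at $(1,F_0)$, so its image is dense. This image is the set of forms vanishing on some line, which is closed because the Grassmannian is projective. So every hypersurface of degree $d$ contains a line. ∎

## 5. Supplement: the case $d=3n/2$

The conclusion of the theorem also holds when $n\ge4$ is even and $d=3n/2$, as first proved in [CoR2]. The inequality $2d\ge3n+1$ was needed only to derive (3); every other step holds for $2d=3n$. So it suffices to exclude $k\le d-2$.

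**Suppose $2\le k\le d-2$.** The sheaf $N''$ is a quotient of
$$M_d/(K\cdot S_{d-1})\cong Q\otimes\operatorname{Sym}^{d-1}E .$$
Write $E=\mathcal O(b_1)\oplus\mathcal O(b_2)$ with $0\le b_1\le b_2$. The summands of $\operatorname{Sym}^{d-1}E$ have degrees $(d-1-j)b_1+jb_2$ for $0\le j\le d-1$. These are all nonnegative, and they are at least $b$ when $j\ge1$.

Since $k\ge2$, every summand of $\bigwedge^k\operatorname{Sym}^{d-1}E$ has degree at least $b$. The same is then true of every rank $k$ quotient of $\operatorname{Sym}^{d-1}E$. Therefore $\deg N''\ge-ka+b$, and (2) improves by $b$:
$$\deg N\ \ge\ -(d-2)a-(2n-1-d)b+b\ =\ -(d-2)a-(d-n-2)b .$$
This contradicts (1).

**Suppose $k\le1$.** Let $N_f$ be the cokernel of $df:T_{\mathbb P^1}\to f^*T_X$, modulo torsion. It is a quotient of $N$ of rank $n-2$, and
$$\deg N_f\le(n+1-d)e-2=-\tfrac{n-2}{2}\,e-2 .$$
The image of $N'$ in $N_f$ has corank at most one. The argument for (2), together with $a+c\le e$ and $2c\le e$, gives
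$$\deg N_f\ \ge\ -a-(n-3)c\ =\ -(a+c)-(n-4)c\ \ge\ -\tfrac{n-2}{2}\,e .$$
This is again a contradiction. ∎
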